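\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ideal}[1]{\langle#1\rangle}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\soc}{soc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\title{Local algebras of topologically equivalent stable map germs}
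\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the dimension of the local algebra, and hence its Hilbert--Samuel function, is not a topological invariant of stable map germs.
Over the real numbers there are counterexamples in every corank at least three, so the invariance theorem of Damon and Galligo \cite{DG76} for corank at most two is sharp.
Over the complex numbers there are counterexamples in every corank at least four.

The examples come from a criterion.
In large dimensions, the stable germs belonging to a Gorenstein algebra and to its quotient by the socle are topologically equivalent exactly if the algebra is not a limit of distinct points defined over the ground field.
\end{abstract}

\maketitle

\section{Local algebras of stable germs}\label{s1}

Let $\KK$ be $\RR$ or $\CC$, and let $\sO_n$ be the ring of convergent power series in $n$ variables over $\KK$.
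An analytic map germ $F\colon(\KK^n,0)\to(\KK^p,0)$ has the local algebra
\[
Q(F):=\sO_n/\ideal{F_1,\dots,F_p},\qquad\delta(F):=\dim_\KK Q(F).
\]
Writing $\mm$ for the maximal ideal, the corank $\dim\ker d_0F$ of $F$ is the embedding dimension $\dim\mm/\mm^2$ of $Q(F)$, and the Hilbert--Samuel function of $F$ is $j\mapsto\dim Q(F)/\mm^{j+1}$.

Throughout, $n\le p$ and $F$ is stable in the sense of Mather, that is, every unfolding of $F$ is trivial.
Then $\delta(F)$ is finite and is the eventual value of the Hilbert--Samuel function.
By Mather's classification \cite{Mat69}, two stable germs with the same $(n,p)$ differ by coordinate changes in source and target if and only if their local algebras are isomorphic; see also \cite{MNB20}.
Stable $C^\infty$ germs are equivalent to polynomial ones, so the case $\KK=\RR$ covers them as well.

\begin{Definition}\label{d:top}
Two germs $F$ and $F'$ are \emph{topologically equivalent} if $F'\circ\Phi=\Psi\circ F$ for germs of homeomorphisms $\Phi$ and $\Psi$.
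The \emph{multiplicity} $m(F)$ is the largest number $m$ such that every neighborhood of $0\in\KK^n$ contains $m$ distinct points with the same image under $F$.
\end{Definition}

The multiplicity is a topological invariant, and the preparation theorem gives
\begin{equation}\label{e:m}
m(F)\le\delta(F).
\end{equation}

\begin{Example}\label{x:morin}
A stable germ of corank one unfolds $x\mapsto(x^d,0,\dots,0)$, and $m(F)=\delta(F)=d$.
For $\KK=\CC$ and $n=p$, both sides of \eqref{e:m} equal the degree of $F$.
\end{Example}

Damon and Galligo \cite{DG76} proved equality in \eqref{e:m} for real stable germs of corank at most two and for those of discrete algebra type.
Within these classes $\delta$ is therefore a topological invariant.
Damon \cite{Dam76,Dam79} extended the invariance to the Hilbert--Samuel function for discrete algebra types, and the partition of the source by Hilbert--Samuel functions was studied in \cite{DG83}.

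From corank three on, Iarrobino's nonsmoothable algebras \cite{Iar72} make \eqref{e:m} strict.
This rules out the method of counting preimages, but it does not decide the following question.

\begin{Question}\label{q:main}
Do topologically equivalent stable germs have local algebras of the same dimension, or even the same Hilbert--Samuel function?
\end{Question}

The isomorphism class of the local algebra is known not to be a topological invariant.
Examples arise by varying a modulus of a weighted homogeneous germ, following Looijenga \cite{Loo77} and Damon \cite{Dam80}; see \cite{dPW95} for a systematic account.
We know of no earlier example in which $\delta$ changes.
Our main result answers both parts of Question~\ref{q:main} in the negative.

\begin{Theorem}\label{t:main}
Assume one of the following:
\begin{enumerate}[(a)]
\item\label{t:main-a} $\KK=\RR$, $k=3$, and $\ell\ge1$.
\item\label{t:main-b} $\KK=\RR$ or $\KK=\CC$, $k\ge4$, and $\ell$ is sufficiently large in terms of $k$.
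\end{enumerate}
Then, for all sufficiently large $n$, there are topologically equivalent stable polynomial germs $F,F'\colon(\KK^n,0)\to(\KK^{n+\ell},0)$ of corank $k$ with $\delta(F')=\delta(F)-1$.
\end{Theorem}

Together with \cite{DG76}, this determines the coranks in which the real invariance theorem holds.

\begin{Corollary}\label{c:sharp}
The dimension of the local algebra is a topological invariant among real stable germs of corank $k$ if and only if $k\le2$.
\end{Corollary}

\begin{Remark}\label{r:open}
Our arguments do not decide whether $\delta$ is invariant among complex germs of corank three, or among real germs with $n=p$.
\end{Remark}

In Section~\ref{s2}, we perturb the equations of a Gorenstein algebra that is not a limit of distinct $\KK$-points.
Theorem~\ref{t:section} extends its socle generator to a polynomial that depends continuously on the perturbed equations and vanishes at all their nearby zeros over $\KK$.

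In Section~\ref{s3}, adding this polynomial to one further equation gives a homeomorphism that changes the local algebra.
The resulting criterion is Theorem~\ref{t:criterion}.
It yields case \eqref{t:main-b} of Theorem~\ref{t:main} by a known dimension count.

In Section~\ref{s4}, we treat case \eqref{t:main-a}.
There the algebra is a complete intersection, which is always smoothable over $\CC$.
The obstruction to a smoothing by real points comes from conics on quartic surfaces.

\section{Continuous equations of finite fibers}\label{s2}

Let $\Hilb^d$ be the Hilbert scheme of subschemes of length $d$ of $\CC^k$, with its classical topology.
It is open in the projective scheme $\Hilb^d(\PP^k)$, and the coordinate rings of its points form a vector bundle of algebras of rank $d$ \cite{Gro61}.
For a finite scheme $X\subset\CC^k$ and $x\in\CC^k$, let $X_x$ be the component of $X$ at $x$, which may be empty.
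We shall use the following standard facts.

\begin{enumerate}[(H1)]
\item The subschemes supported in a given compact set form a compact subset of $\Hilb^d$.
\item For $D\ge d-1$, the polynomials of degree at most $D$ map onto the coordinate ring of each $X\in\Hilb^d$.
The kernel thus depends continuously on $X$.
In particular, inclusions of subschemes and the vanishing of polynomials of bounded degree on subschemes pass to limits.
\item If $X^\nu\to X$, then the part of $X^\nu$ in a small ball around $x$ converges to $X_x$.
Conversely, if finitely many sequences have disjoint limits, then their unions converge to the union of the limits.
\item The Gorenstein subschemes form an open subset of $\Hilb^d$.
\end{enumerate}

Recall that a local Artinian algebra $Q$ is Gorenstein if its socle $\soc Q=(0:\mm)$ has length one.
The socle is then contained in every nonzero ideal.

\begin{Definition}\label{d:split}
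We call $X\in\Hilb^d$ \emph{split} over $\KK$ if it is a limit of sets of $d$ distinct points of $\KK^k$.
We call an Artinian algebra $Q=\sO_k/I$ with $I\subset\mm^2$ \emph{split} if the subscheme of $\CC^k$ defined by $I$ at the origin is split.
\end{Definition}

For $\KK=\CC$, split means smoothable.
Limits of split schemes are split, and so are disjoint unions of split schemes by (H3).

Let $E$ be the space of polynomials over $\KK$ of degree at most $D$ in $x_1,\dots,x_k$.
Fix $g=(g_1,\dots,g_r)\in E^r$ such that
\[
Q=\sO_k/\ideal{g_1,\dots,g_r},\qquad\delta:=\dim_\KK Q,
\]
satisfy $1\le\delta\le D$.
Choose an open ball $B\subset\CC^k$ centered at $0$ such that $0$ is the only zero of $g$ in $\ol B$.
If $w\in E^r$ has no zero on $\partial B$, then its zeros in $B$ form a compact analytic set and hence define a finite scheme $X(w)\subset B$.

\begin{Lemma}\label{l:length}
There is an open neighborhood $U\subset E^r$ of $g$ such that each $w\in U$ has no zero on $\partial B$ and $X(w)$ has length at most $\delta$.
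\end{Lemma}

\begin{proof}
The first condition is open.
If the second fails along a sequence $w^\nu\to g$, pick a subscheme of length $\delta+1$ in each $X(w^\nu)$.
By (H1) and (H2), a subsequence converges to a subscheme of $X(g)$ of length $\delta+1$.
This is impossible since $X(g)$ has length $\delta$.
\end{proof}

\begin{Definition}\label{d:exc}
Let $w\in U$.
We call a point $x$ of $X(w)$ \emph{exceptional} if $X(w)_x$ is Gorenstein and not split.
We denote by $V(w)\subset X(w)$ the subscheme defined by the sum of the socles at the exceptional points.
\end{Definition}

Thus the length drops by one at each exceptional point and is unchanged elsewhere.
Since a reduced point of $\KK^k$ is split,
\begin{equation}\label{e:points}
\{x\in B\cap\KK^k\mid w(x)=0\}\subset V(w).
\end{equation}
For $\KK=\RR$, the scheme $V(w)$ is invariant under complex conjugation.
The next lemma shows that a deleted socle cannot reappear in a limit.

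\begin{Lemma}\label{l:closed}
If $w^\nu\to w$ in $U$ and $V(w^\nu)\to V$, then $V\subset V(w)$.
\end{Lemma}

\begin{proof}
By (H1) and Lemma~\ref{l:length}, we may assume that $X(w^\nu)$ converges to a scheme $X$.
Then $V\subset X\subset X(w)$ by (H2).
It remains to compare $V$ and $V(w)$ at an exceptional point $x$ of $X(w)$.

Suppose that $V_x=X(w)_x$.
Then also $X_x=X(w)_x$.
By (H3), the parts of $V(w^\nu)$ and $X(w^\nu)$ near $x$ have the same length for large $\nu$.
So $X(w^\nu)$ has no exceptional point near $x$.
Its components near $x$ are Gorenstein by (H4), and therefore they are all split.
Their union is split and converges to $X(w)_x$.
This contradicts the choice of $x$.

Hence $V_x$ is defined in $X(w)_x$ by a nonzero ideal.
That ideal contains the socle, which means that $V_x\subset V(w)_x$.
\end{proof}

A family of sets $R(w)\subset E$, $w\in U$, is lower semicontinuous if the distance from $a$ to $R(w^\nu)$ tends to zero whenever $a\in R(w)$ and $w^\nu\to w$.
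By Michael's selection theorem \cite[Thm.~$3.2''$]{Mic56}, such a family of nonempty closed convex sets admits a continuous map $\sigma\colon U\to E$ with $\sigma(w)\in R(w)$.
Its use for solving linear equations by continuous functions follows Fefferman and Koll\'ar \cite{FK13}.

\begin{Theorem}\label{t:section}
Assume that $X(g)$ is Gorenstein and not split, and let $h\in E$ represent a generator of $\soc Q$.
Then there is a continuous map $\sigma\colon U\to E$ with $\sigma(g)=h$ such that
\begin{equation}\label{e:sigma}
w(x)=0\quad\Longrightarrow\quad\sigma(w)(x)=0
\end{equation}
for all $w\in U$ and $x\in B\cap\KK^k$.
\end{Theorem}

\begin{proof}
Let $R(w)\subset E$ be the linear space of polynomials vanishing on the scheme $V(w)$.
We check that this family is lower semicontinuous.
Let $a\in R(w)$ and $w^\nu\to w$.
By (H1), every subsequence has a further subsequence along which $V(w^\nu)$ converges to a scheme $V$.
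By Lemma~\ref{l:closed}, $a$ vanishes on $V$.
Along this subsequence, (H2) gives complex polynomials $a^\nu\to a$ of degree at most $D$ vanishing on $V(w^\nu)$.
For $\KK=\RR$, we replace their coefficients by the real parts, using that $V(w^\nu)$ is invariant under conjugation.
Thus $a^\nu\in R(w^\nu)$, as required.

By hypothesis, $0$ is an exceptional point of $X(g)$, and hence $h\in R(g)$.
The family stays lower semicontinuous if the single set $R(g)$ is replaced by $\{h\}$.
A continuous selection $\sigma$ of the modified family has $\sigma(g)=h$, and it satisfies \eqref{e:sigma} by \eqref{e:points}.
\end{proof}

\section{Gorenstein germs and their socles}\label{s3}

With $E$ as in Section~\ref{s2}, consider the projection
\begin{equation}\label{e:pi}
\pi_s\colon Z_s:=\{(x,w)\in\KK^k\times E^s\mid w(x)=0\}\to E^s.
\end{equation}
Let $f\in E^s$ satisfy $1\le\dim\sO_k/\ideal{f}\le D$.
Write $w=f+u-y$, where $y\in\KK^s$ and $u\in E^s$ has no constant term.
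Then $(x,u)$ are coordinates on $Z_s$ and $(y,u)$ are coordinates on $E^s$, in which
\[
\pi_s(x,u)=(f(x)+u(x),u).
\]
The target dimension exceeds the source dimension by $s-k$.

By Mather's infinitesimal criterion \cite{Mat69,MNB20}, an unfolding of $f$ is stable if its derivatives in the parameters and the constant vectors span $\sO_k^s$ modulo $\ideal{f}\cdot\sO_k^s$ and the module generated by the partial derivatives of $f$.
This holds here because $E$ maps onto $\sO_k/\ideal{f}$.
We conclude the following.

\begin{Lemma}\label{l:stable}
The germ of $\pi_s$ at $(0,f)$ is a stable polynomial germ with local algebra $\sO_k/\ideal{f}$.
\end{Lemma}

\begin{Theorem}\label{t:criterion}
Let $Q=\sO_k/I$ be an Artinian Gorenstein algebra, where $k\ge1$ and $I\subset\mm^2$ is generated by $\rho$ elements.
Let $\ell>\rho-k$.
Then the following holds for all sufficiently large $n$:
\begin{enumerate}[(a)]
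\item\label{t:crit-a} There are stable polynomial germs $F,F'\colon(\KK^n,0)\to(\KK^{n+\ell},0)$ with
\[
Q(F)\cong Q,\qquad Q(F')\cong Q/\soc Q.
\]
\item\label{t:crit-b} Any two such germs are topologically equivalent if and only if $Q$ is not split.
\end{enumerate}
\end{Theorem}

\begin{proof}
\eqref{t:crit-a}
Set $D=\delta=\dim Q$ and $r=k+\ell-1\ge\rho$.
As $\mm^{\delta+1}\subset\mm I$, Nakayama's lemma allows us to truncate generators of $I$ in degree $\delta$.
Appending zeros, we obtain $g\in E^r$ with $\ideal{g}=I$.
Let $h\in E$ represent a generator of $\soc Q$; note that $h(0)=0$.
By Lemma~\ref{l:stable}, the germs $F$ and $F'$ of $\pi_{r+1}$ at the points
\begin{equation}\label{e:two}
(0,g,0),\ (0,g,h)\in Z_{r+1}\subset\KK^k\times E^r\times E
\end{equation}
have the required properties for $n=\dim Z_{r+1}$.
Products with identity maps give all larger $n$.

\eqref{t:crit-b}
By Mather's classification, it suffices to consider the germs just constructed.
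Assume first that $Q$ is not split, and let $\sigma$ be as in Theorem~\ref{t:section}.
Define
\begin{equation}\label{e:shear}
\Psi(w,a):=(w,a+\sigma(w)),\qquad\Phi(x,w,a):=(x,w,a+\sigma(w)).
\end{equation}
Then $\Psi$ is a homeomorphism of $U\times E$.
By \eqref{e:sigma}, $\Phi$ is a homeomorphism of $Z_{r+1}\cap(B\times U\times E)$.
In both cases the inverse subtracts $\sigma(w)$.
We have $\pi_{r+1}\circ\Phi=\Psi\circ\pi_{r+1}$, and $\Phi$ maps the first point in \eqref{e:two} to the second.
So $F$ and $F'$ are topologically equivalent, and so are their products with an identity map.

Assume now that $Q$ is split, and let $\Gamma^\nu\subset\KK^k$ be sets of $\delta$ points converging to $X(g)$.
By (H2), taking real parts if $\KK=\RR$, there are $w^\nu\to g$ in $E^r$ vanishing on $\Gamma^\nu$.
The fibers of $\pi_{r+1}$ over $(w^\nu,0)$ show that $m(F)=\delta$.
But $m(F')\le\delta-1$ by \eqref{e:m}.
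\end{proof}

\begin{Remark}\label{r:criterion}\
\begin{enumerate}[(1)]
\item\label{r:corank} If $k\ge2$, then $\mm^2\ne0$ in $Q$ and hence $\soc Q\subset\mm^2$.
So both $F$ and $F'$ have corank $k$.
\item By Theorem~\ref{t:criterion}, whether a Gorenstein algebra is split does not depend on the presentation in Definition~\ref{d:split}.
\item Replacing $\sigma$ by $t\sigma$ in \eqref{e:shear} gives a continuous flow of topological self-equivalences of a representative of $F$.
For every $t\ne0$ it moves the base point to a point with smaller $\delta$.
The Hilbert--Samuel partition is thus not even preserved by self-equivalences close to the identity.
\end{enumerate}
\end{Remark}

Nonsmoothable Gorenstein algebras of embedding dimension at least four go back to Iarrobino \cite{Iar84}.
We include a proof, by the comparison with secant varieties used in \cite{BB14}, to make plain that they exist over $\RR$.

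\begin{Proposition}\label{p:four}
For every $k\ge4$, there is an Artinian Gorenstein algebra $\sO_k/I$ with $I\subset\mm^2$ that is not split.
\end{Proposition}

\begin{proof}
For a nonzero linear form $\phi$ on $\sO_k/\mm^{10}$, set
\[
I:=\{a\in\sO_k\mid\phi(a\cdot\sO_k)=0\},\qquad Q:=\sO_k/I.
\]
The pairing $(a,b)\mapsto\phi(ab)$ on $Q$ is nondegenerate, so $Q$ is Gorenstein.
The subspace $\mm^5Q$ is isotropic, and hence
\[
\dim Q\le2\dim Q/\mm^5Q\le2\binom{k+4}{4}=:d.
\]
For $\phi$ in a dense Zariski open set, no nonzero linear form pairs to zero with all forms of degree $8$.
For such $\phi$, we have $I\subset\mm^2$.

If $Q$ is split, extend $\phi$ to a local section of the dual of the bundle of coordinate rings on the Hilbert scheme.
This exhibits $\phi$, as a linear form on the polynomials of degree at most $9$, as a limit of linear combinations of at most $d$ point evaluations.
Such limits lie in a complex algebraic variety of dimension at most $(k+1)d$.
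It therefore suffices to check that
\[
\binom{k+9}{9}\Big/\binom{k+4}{4}>2(k+1).
\]
For $k=4$ this reads $715/70>10$.
When $k$ increases by one, the left side is multiplied by $(k+10)/(k+5)$ and the right side by the smaller number $(k+2)/(k+1)$.
Since the real forms $\phi$ are Zariski dense, the claim holds for both fields.
\end{proof}

\begin{Example}\label{x:1661}
For $k=4$, the preceding proof gives an algebra of dimension at most $140$.
For $k=6$, a general graded Gorenstein algebra with Hilbert function $(1,6,6,1)$ is not smoothable; see \cite{Iar84,Jel18}.
Theorem~\ref{t:criterion} then gives topologically equivalent stable germs with $\delta(F)=14$ and $\delta(F')=13$.
\end{Example}

\section{Real germs of corank three}\label{s4}

In this section $\KK=\RR$ and $k=3$.
By Theorem~\ref{t:criterion}, what remains to be shown is the following.

\begin{Proposition}\label{p:three}
There are real polynomials $g_1,g_2,g_3\in\mm^2$ such that $\sO_3/\ideal{g_1,g_2,g_3}$ is Artinian and not split over $\RR$.
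\end{Proposition}

The equations $g_1=g_2=0$ will define a union of nonreal lines, and $g_3$ will have a different order on each conjugate pair of them.
A smoothing by real points will force this curve to deform into lines and conics.
We first choose the lines so that no such deformation exists.

Set $g_1:=x_1^4+x_2^4+x_3^4$.
It defines a smooth curve $C$ of genus three without real points in the plane at infinity $\PP^2\subset\PP^3$ of $\CC^3$.
For a complex polynomial $a$ of degree at most $3$, let $S_a\subset\PP^3$ be the quartic surface with affine equation $g_1+a=0$.
It meets $\PP^2$ transversally along $C$.
Hence $S_a$ is irreducible and $\Sing S_a$ is a finite subset of $\CC^3$.
If $S_a$ is a cone, then $g_1+a=g_1(x+v)$ for some $v\in\CC^3$.
Set $N:=21$.

\begin{Lemma}\label{l:conics}
There are points $P_1,\dots,P_N\in C$ with the following properties:
\begin{enumerate}[(a)]
\item\label{l:conics-a} The $N$ real lines joining $P_i$ and $\ol P_i$ meet $C$ in $4N$ distinct points.
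\item\label{l:conics-b} If, for each $i$, the surface $S_a$ contains a line through $P_i$ or an irreducible conic through $P_i$ and $\ol P_i$, then $S_a$ is a cone.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that $S_a$ is not a cone.
Let $T_a\subset C\times C$ be the set of pairs $(P,P')$ of distinct points such that $S_a$ contains a line through $P$ or an irreducible conic through $P$ and $P'$.
We claim that $\dim T_a\le1$.

By adjunction, a smooth rational curve in $S_a\setminus\Sing S_a$ has normal bundle of degree $-2$ and is rigid.
So only finitely many lines and irreducible conics avoid $\Sing S_a$.
Now fix $s\in\Sing S_a$.
As $S_a$ is not a cone, it contains only finitely many lines through $s$, and the projection $S_a\setminus\{s\}\to\PP^2$ from $s$ is dominant.
By Bertini's theorem \cite[Thm.~6.3]{Jou83}, the preimage of a general line is irreducible.
Thus, for general $(P,P')$, the plane through $s$, $P$ and $P'$ cuts out on $S_a$ an irreducible curve with four points at infinity.
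This plane contains no conic of $S_a$, and the claim follows.

The sets $T_a$ are the fibers of a constructible set over the space of polynomials $a$, which has dimension $20$.
The union of the sets $T_a^N$ therefore has dimension at most $20+N<2N$.
So it lies in a proper closed subvariety of $(C\times C)^N$.
The same holds for the tuples of pairs that do not span lines meeting $C$ in $4N$ distinct points.
Finally, the pairs $(P,\ol P)$ form a totally real surface in $C\times C$ and are hence Zariski dense.
We can thus choose $N$ such pairs outside both subvarieties.
\end{proof}

Let $g_2$ be the product of real linear equations of the lines in Lemma~\ref{l:conics}.\eqref{l:conics-a}.
Then $g_1$ and $g_2$ are homogeneous of degrees $d_1=4$ and $d_2=N$ and meet transversally in $\PP^2$.
The ideal $\ideal{g_1,g_2}$ is radical, and
\[
Y:=\{g_1=g_2=0\}\subset\CC^3
\]
consists of $2N$ conjugate pairs of nonreal lines.

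For $j=1,\dots,2N$, choose a real form $q_j$ of degree $4N-2$ that vanishes on all these lines except those of the $j$th pair.
One can take a product of quadrics $\alpha\ol\alpha$, one for each other pair, where the complex linear form $\alpha$ vanishes on a line of that pair and on neither line of the $j$th pair.
Let $\lambda$ be a real linear form that vanishes on no line of $Y$, and set
\[
g_3:=\sum_{j=1}^{2N}\lambda^jq_j.
\]
If $e$ spans a line of the $j$th pair and $\lambda(e)=1$, then
\begin{equation}\label{e:order}
g_3(te)=q_j(e)\cdot t^{\beta_j},\qquad q_j(e)\ne0,\qquad\beta_j:=4N-2+j.
\end{equation}
In particular, $0$ is the only complex zero of $g=(g_1,g_2,g_3)$.

We shall rescale perturbations of $Y$ to deformations of negative weight, which keep the points at infinity fixed, as in \cite{Pin74}.
Let $A$ be the space of pairs $(w_1,w_2)$ of real polynomials with $\deg w_i<d_i$.
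Give a monomial of degree $j$ in the $i$th component the weight $d_i-j$.
For a pair $f=(f_1,f_2)$ of real polynomials, let $f^-\in A$ be its part of positive weight.

Let $T$ be the space of pairs $(v,b)$, where $v\in\RR^3$ and $b$ is a real polynomial of degree less than $N-4$.
Give $v$ the weight $1$ and a monomial of degree $j$ in $b$ the weight $N-4-j$.
The trivial modifications of $f$ are
\[
(v,b)*f:=\bigl(f_1(x+v),\,f_2(x+v)+b(x)f_1(x+v)\bigr).
\]
The map $T\to A$, $(v,b)\mapsto(v,b)*(g_1,g_2)-(g_1,g_2)$, is weighted homogeneous with linear part
\[
\tau(v,b)=(\partial_vg_1,\,\partial_vg_2+bg_1).
\]
The map $\tau$ is injective.
Fix a graded complement $W$ of $\tau(T)$ in $A$.

\begin{Lemma}\label{l:slice}\
\begin{enumerate}[(a)]
\item\label{l:slice-a} If $f^\nu\to(g_1,g_2)$ are pairs of real polynomials of bounded degree, then there are $(v^\nu,b^\nu)\to0$ in $T$ such that $((v^\nu,b^\nu)*f^\nu)^-\in W$ for large $\nu$.
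\item\label{l:slice-b} Let $w\in W$ and $v\in\CC^3$.
If $g_1+w_1=g_1(x+v)$ and $g_2+w_2$ vanishes on $Y-v$, then $w=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\eqref{l:slice-a}
The class of $((v,b)*f)^-$ in $A/W$ vanishes at $(v,b)=0$, $f=(g_1,g_2)$.
Its derivative in $(v,b)$ at this point is the isomorphism $T\to A/W$ induced by $\tau$.
The implicit function theorem gives the claim.

\eqref{l:slice-b}
The cubic part of $w_1$ is $4\sum v_ix_i^3$, so $v$ is real.
The real polynomial $(g_2+w_2)(x-v)-g_2(x)$ has degree less than $N$ and vanishes on $Y$.
As $\ideal{g_1,g_2}$ is homogeneous and radical, it is a multiple of $g_1$.
Therefore $(g_1,g_2)+w=(v,b)*(g_1,g_2)$ for some $(v,b)\in T$.
If $(v,b)\ne0$, let $z$ be its nonzero homogeneous part of least weight.
The part of $w$ of that weight is $\tau(z)\ne0$, since the nonlinear terms have larger weight.
This contradicts $W\cap\tau(T)=0$.
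\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
Let $g$ be as above, let $\delta=\dim\sO_3/\ideal{g}$, and let $B\subset\CC^3$ be the unit ball.
Suppose that $X(g)$ is a limit of sets $\Gamma^\nu$ of $\delta$ real points.
By (H2), there are triples $g^\nu\to g$ of real polynomials of bounded degree vanishing on $\Gamma^\nu$.
Modify $(g_1^\nu,g_2^\nu)$ as in Lemma~\ref{l:slice}.\eqref{l:slice-a}, and translate $g_3^\nu$ and $\Gamma^\nu$ accordingly.
We may then assume that
\[
w^\nu:=(g_1^\nu,g_2^\nu)^-\in W.
\]
By Lemma~\ref{l:length}, for large $\nu$ the points of $\Gamma^\nu$ are the only complex zeros of $g^\nu$ in $B$.
We pass to subsequences without further notice.

\emph{The limit curve.}
Let $\eps_\nu$ be the maximum of $|c|^{1/j}$ over all coefficients $c$ of $w^\nu$, where $j$ is the weight of the corresponding monomial.
Then $\eps_\nu\to0$.
If $\eps_\nu=0$ and $\nu$ is large, then $g_1^\nu\ge g_1/2$ on $B\cap\RR^3$, which is impossible since $\delta\ge2$.
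So $\eps_\nu>0$.
We may assume that
\begin{equation}\label{e:limit}
\eps_\nu^{-d_i}g_i^\nu(\eps_\nu x)\longrightarrow g_i(x)+w_i(x),\qquad i=1,2,
\end{equation}
coefficientwise, where $0\ne w\in W$.
Let $Y^\nu$ and $Y^\infty$ be the common zero sets in $\CC^3$ of the left and right sides of \eqref{e:limit}, respectively.

The homogenizations of $g_1+w_1$ and $g_2+w_2$ restrict to $g_1$ and $g_2$ on $\PP^2$.
They thus define a curve that is smooth and transverse to $\PP^2$ at the $4N$ points at infinity of $Y$.
Each irreducible component contains one of these points, and its degree is the number of such points on it.
In particular, the differentials of $g_1+w_1$ and $g_2+w_2$ are independent outside a finite subset $\Sigma\subset Y^\infty$.
We may assume that each of the $\delta$ points of $\eps_\nu^{-1}\Gamma^\nu$ converges or tends to infinity, and we add the finite limits to $\Sigma$.

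\emph{Growth along the lines.}
Let $e$ and $j$ be as in \eqref{e:order}.
The map $\xi\mapsto(g_1,g_2)(e+\xi)$ on $\ker\lambda\subset\CC^3$ has a nondegenerate zero at $0$.
Choose a small closed ball $\Omega\subset\ker\lambda$ around $0$ that contains no other zero and such that $e+\Omega$ has no real point.
Since $\lambda$ is real, no point $t(e+\xi)$ with $t\ne0$ and $\xi\in\Omega$ is real.
Choose $\eta>0$ such that these points lie in $B$ for $|t|\le\eta$.

Uniformly for $\xi\in\Omega$ and $\eps_\nu\le|t|\le\eta$, we have
\[
t^{-d_i}g_i^\nu(t(e+\xi))=g_i(e+\xi)+O(\eps_\nu/|t|)+o(1),\qquad i=1,2,
\]
as $\nu\to\infty$.
Fix $R$ large.
For large $\nu$ and $R\eps_\nu\le|t|\le\eta$, Rouch\'e's theorem gives a unique common zero $\xi^\nu(t)\in\Omega$ of the left sides.
It is nondegenerate and hence holomorphic in $t$.
Set $\gamma^\nu(t):=t(e+\xi^\nu(t))$.

The points $\gamma^\nu(t)$ are nonreal zeros of $g_1^\nu$ and $g_2^\nu$ in $B$.
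Therefore $g_3^\nu\circ\gamma^\nu$ has no zero on the annulus $R\eps_\nu\le|t|\le\eta$.
On $|t|=\eta$ it converges uniformly to $q_j(e)t^{\beta_j}$, so its winding number is $\beta_j$.
By Jensen's formula for an annulus, for each fixed $r>R$,
\begin{equation}\label{e:mean}
\frac1{2\pi}\int_0^{2\pi}\log\bigl|g_3^\nu\bigl(\gamma^\nu(r\eps_\nu\exp(i\theta))\bigr)\bigr|\,d\theta=\beta_j\log\eps_\nu+O(1).
\end{equation}
Moreover, $\eps_\nu^{-1}\gamma^\nu(\eps_\nu t)\in Y^\nu$ converges locally uniformly on $|t|>R$.
The limit $\gamma^\infty(t)$ parametrizes the branch of $Y^\infty$ at the point at infinity $[e]$.

\emph{Comparison of the branches.}
Consider the functions
\[
u^\nu(x):=\frac{\log|g_3^\nu(\eps_\nu x)|}{\log\eps_\nu},\qquad x\in Y^\nu.
\]
They are nonnegative on any given bounded set for large $\nu$, because $g_3(0)=0$.
Near a point of $Y^\infty\setminus\Sigma$, the curves $Y^\nu$ are graphs over a fixed disc converging to $Y^\infty$.
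By the choice of $\Sigma$, the $u^\nu$ are harmonic on these graphs.
By Harnack's theorem and a diagonal argument, they converge locally uniformly to a function
\[
u\colon Y^\infty\setminus\Sigma\to[0,\infty].
\]
On each irreducible component, with $\Sigma$ removed, $u$ is harmonic or identically infinite.

Choose $r>R$ such that $\gamma^\infty$ avoids $\Sigma$ on $|t|=r$.
By \eqref{e:mean}, the mean of $u\circ\gamma^\infty$ on this circle is $\beta_j$.
So $u$ is finite on the component through $[e]$.
A nonnegative harmonic function on a compact connected Riemann surface with finitely many points removed is constant.
Hence $u=\beta_j$ on this component.

The numbers $\beta_j$ are distinct.
It follows that the points at infinity of each irreducible component of $Y^\infty$ belong to a single conjugate pair.
Each component is therefore a line, or an irreducible conic through both points of a pair.
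By Lemma~\ref{l:conics}.\eqref{l:conics-b}, the surface $S_{w_1}$ is a cone, say $g_1+w_1=g_1(x+v)$.
Since $C$ is not rational, every rational curve on this cone is a line through the vertex.
Thus $Y^\infty=Y-v$.
Now Lemma~\ref{l:slice}.\eqref{l:slice-b} gives $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In case \eqref{t:main-a}, let $Q$ be the algebra of Proposition~\ref{p:three}.
It is a complete intersection, hence Gorenstein, and $\rho-k=0$.
In case \eqref{t:main-b}, let $Q$ be the algebra of Proposition~\ref{p:four} and take $\ell>\rho-k$.
In both cases $Q$ is not split.
Theorem~\ref{t:criterion} gives topologically equivalent stable polynomial germs with local algebras $Q$ and $Q/\soc Q$.
Both have corank $k$ by Remark~\ref{r:criterion}.\eqref{r:corank}.
\end{proof}

\end{document}
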